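\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,slashed,enumitem,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setenumerate{font=\upshape,label=(\roman*),itemsep=0.1cm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dirac}{\slashed{\mathrm{D}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Harm}{\mathscr{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
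\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Coupled Dirac-Yang-Mills pairs on four-manifolds]{Coupled Dirac-Yang-Mills pairs on every closed Riemannian spin four-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the massless Dirac-Yang-Mills equations have coupled solutions on every closed spin four-manifold, for every Riemannian metric. The structure group is $\SU(N)$ for any $N$ above a universal constant, and the spinor may be twisted by any irreducible representation outside a finite set. On the round four-sphere we obtain coupled solutions for every compact connected group and every non-trivial representation. The solutions are built from many concentrated least-energy potentials, which are held in place by finitely many zero-mode conditions.
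\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian spin manifold $(M,g)$, a principal bundle $P\to M$ with compact structure group $G$, and a unitary representation $\chi$ of $G$ with associated vector bundle $E$. A connection $\omega$ on $P$ and a section $\Psi$ of $\Sigma M\otimes E$ form a \emph{Dirac-Yang-Mills (DYM) pair} if they are critical for the integral of $\frac12|F_\omega|^2+\Re\langle\Psi,\dirac_\omega\Psi\rangle$. This means that
\begin{equation}\label{eq-dym}
\begin{cases}
\diff_\omega^*F_\omega=\mathfrak J[\Psi]:=\langle e_j\cdot\Psi,\chi_*(\tau_a)\Psi\rangle\,e^j\otimes\tau_a,\\[0.1cm]
\dirac_\omega\Psi=0,
\end{cases}
\end{equation}
where $e_j$ and $\tau_a$ are orthonormal frames of $TM$ and of the adjoint bundle. The pair is \emph{coupled} if $\mathfrak J[\Psi]\not\equiv0$, that is, if $\omega$ is not a Yang-Mills connection.

Dimension four is the central case. It is the physical dimension, and the one in which \eqref{eq-dym} is conformally invariant. Regularity, removable singularities and energy quantization were studied by Parker \cite{Parker}, Otway \cite{Otway}, Li \cite{Li} and Isobe \cite{Isobe}. Much less is known about existence. Lindstr\"om \cite{Lin} obtained uncoupled pairs from the index theorem, and showed that for a generic connection the current vanishes on all harmonic spinors. The first coupled pairs on closed manifolds were found by Lindstr\"om and Sobak \cite{LS}. They live on $\Sph^1\times\Sph^2$ and on products with it, and the metric is determined along with the solution. This leaves open whether a \emph{given} closed Riemannian spin four-manifold carries a coupled pair. We show that it always does.

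\begin{theorem}\label{thm-main}
There is an integer $N_0$ with the following property. Let $(M,g)$ be any closed connected Riemannian spin four-manifold and let $N\ge N_0$. Then there is a principal $\SU(N)$-bundle $P\to M$, trivial if $M$ has signature zero, which carries a smooth coupled DYM pair for all but finitely many irreducible representations $\chi$ of $\SU(N)$.

Moreover, for each integer $I\geq1$, all but finitely many irreducible representations admit $I$ such pairs with pairwise different Yang-Mills energies.
\end{theorem}

Nothing is assumed about the curvature, the symmetries, the Betti numbers or the harmonic spinors of $(M,g)$. On the round sphere no restriction on the group or the representation is needed either.

\begin{theorem}\label{thm-sphere}
Let $G$ be a compact connected Lie group and $\chi$ a non-trivial unitary representation. Then the trivial $G$-bundle over the round $\Sph^4$ carries a smooth coupled DYM pair.
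\end{theorem}

\begin{remark}
The connections we construct reduce to a maximal torus. The constant $N_0$ comes from a compactness argument and is not explicit, and the finite set of excluded representations may depend on $(M,g)$. We do not know whether Theorem \ref{thm-main} holds for $\SU(2)$, or for the standard representation.
\end{remark}

We outline the proof. The current of a zero mode is the Lagrange multiplier for the condition that the Dirac operator has a kernel. We therefore minimize the energy of several abelian connections under finitely many such conditions. Minimizing a field energy among potentials with a zero mode goes back to Fr\"ohlich, Lieb and Loss \cite{FLL}, and Frank and Loss \cite{FL} proved that the conformally invariant problem on $\R^3$ has a minimizer. Jost and Zhu \cite{JZ} recently used constrained minimization to produce coupled Dirac-harmonic maps from tori, and proposed it as a strategy for other systems of Dirac type.

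In dimension four the difficulty is that minimizing sequences may concentrate. Instead of excluding this by a strict energy inequality, we choose constraints which make it impossible.
\begin{itemize}[itemsep=0.1cm]
\item In \S\ref{sec-bubbles} we study the potentials of least energy on $\R^4$ that have a zero mode. We call them bubbles. We do not need to know that they are unique or non-degenerate.
\item When many small bubbles are placed on $M$, their zero modes interact through the Green function of the Dirac operator. In \S\ref{sec-model} we show that finitely many zero-mode conditions for this interaction determine the positions and strengths of the bubbles, locally and up to conformal motions of $M$.
\item In \S\ref{sec-reduction} we show that this finite-dimensional model describes all sequences of almost minimal energy. Concentrated connections are used in the spirit of Taubes \cite{Taubes}. The limit is an analogue of the point interactions produced by shrinking resonant potentials \cite{AGHH}.
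\item In \S\ref{sec-min} we minimize near one such configuration. The constraints prevent the bubbles from shrinking, growing or drifting. In \S\ref{sec-proofs} we turn the minimizers into DYM pairs.
\end{itemize}

\section{Least-energy potentials on \texorpdfstring{$\R^4$}{R4}}\label{sec-bubbles}

\subsection{Zero modes and currents}

One-forms act on spinors by Clifford multiplication, and Hermitian products are linear in the first slot. For a one-form $b$ we put
\[
\|b\|^2=\int|\diff b|^2+|\diff^*b|^2 .
\]
Let $\D$ be the Dirac operator from $\Sigma^+$ to $\Sigma^-$, and let $\D_b=\D+\ii b$. A \emph{zero mode} of $b$ is an element $\psi$ of $\ker\D_b$. A \emph{dual zero mode} is a section $\tilde\psi$ of $(\Sigma^-)^*$ in the kernel of the transposed operator. For real $b$, the dual zero modes are the sections $\langle\,\cdot\,,\psi^-\rangle$ with $\psi^-\in\ker\D_b^*$. Operators act on dual sections from the right. The \emph{current} of such a pair is the coclosed real one-form defined by
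\[
\langle J(\psi,\tilde\psi),c\rangle=\Re\,\tilde\psi(\ii c\,\psi).
\]
We use two algebraic facts special to dimension four. First, if $0\neq\psi\in\Sigma^+_p$, then $c\mapsto\ii c\,\psi$ is a conformal isomorphism from the real cotangent space onto $\Sigma_p^-$. In particular $|J(\psi,\tilde\psi)|=|\psi||\tilde\psi|$. Second, Clifford multiplication identifies complex tangent vectors with $\mathrm{Hom}(\Sigma^+,\Sigma^-)$, and the maps of rank one are the non-zero null vectors.

Let $\cV\subset L^4$ be the completion in $\|\cdot\|$ of the compactly supported real one-forms on $\R^4$. The inverse $\mathsf G$ of $\D$ on $\R^4$ is convolution with a multiple of $x/|x|^4$. By the Hardy-Littlewood-Sobolev inequality,
\[
K_\beta=-\mathsf G\circ\ii\beta
\]
has norm at most $C_q\|\beta\|_{L^4}$ on $L^q$ for $\frac43<q<\infty$. By approximation of $\beta$ it is compact on each of these spaces, so its non-zero eigenvalues and their generalized eigenspaces do not depend on $q$. On $\R^4$, zero modes are always taken in these spaces. They form the kernel of $1-K_\beta$. The kernel of the transpose of $1-K_\beta$ consists of the $\tilde\psi\,\ii\beta$ with $\tilde\psi$ a dual zero mode. Thus the spaces of zero modes and of dual zero modes have the same dimension.

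\begin{lemma}\label{lem-current}
If $\psi\ne0$ is a zero mode and $\tilde\psi\neq0$ a dual zero mode of $\beta\in\cV$, then $J(\psi,\tilde\psi)\not\equiv0$.
\end{lemma}

\begin{proof}
We use Wolff's unique continuation theorem \cite[Theorem 2]{Wolff}, in the form given for Dirac operators in \cite[\S2.2]{Suwara}: an $H^1_{\rm loc}$ spinor on $\R^4$ which satisfies $|\dirac\phi|\le V|\phi|$ with $V\in L^4$ and vanishes on an open set is zero. Applying it to $\tilde\psi$, we see that it suffices to find a ball on which $\psi\ne0$ almost everywhere.

Let $|\cdot|_B$ be the $L^2$ norm for normalized measure on a ball $B$. Call $B$ good if $|\psi-v|_B\le|v|/4$ for some constant spinor $v\neq0$. On a good ball, $h=\psi+\mathsf G(1_B\,\ii\beta\psi)$ has harmonic components, and $|\psi-h|_B\le C\eta|v|$ with $\eta=\|\beta\|_{L^4(B)}$. If $\eta$ is small, the value $v'$ of $h$ at the centre satisfies $|v'|\ge|v|/2$, and
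\[
|\psi-v'|_{\rho B}\le C(\rho+\eta\rho^{-2})|v|\qquad(\rho\le\tfrac12).
\]
Hence, for a fixed small $\rho$, the ball $\rho B$ is good whenever $B$ is good and small enough.

Let $x_0$ be an $L^2$ Lebesgue point with $\psi(x_0)\ne0$. For some small $r$, the ball $B(x,r)$ is good for all $x$ near $x_0$, and then so are all $B(x,\rho^jr)$. The zero set of $\psi$ fills at most $1/16$ of a good ball. It therefore has no point of density near $x_0$.
\end{proof}

\subsection{Existence and structure of minimizers}

Let $E_*$ be the infimum of $\|\beta\|^2$ over all $\beta\in\cV$ with a non-trivial zero mode. Let $\cO$ be the set of minimizers, which we call \emph{bubbles}. By a similarity we mean a composition of a translation and a dilation.

\begin{proposition}\label{prop-bubbles}
\leavevmode
\begin{enumerate}
\item We have $0<E_*<\infty$. After applying similarities, every minimizing sequence has a subsequence converging in $\cV$ to a bubble.
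\item A bubble $\beta$ is smooth and coclosed, and $1$ is an algebraically simple eigenvalue of $K_\beta$. There are a zero mode and a dual zero mode with
\begin{equation}\label{eq-EL}
\diff^*\diff\beta=J(\psi,\tilde\psi).
\end{equation}
\item After a gauge transformation, $(\beta,\psi,\tilde\psi)$ extends to a smooth solution on $\Sph^4$. The orientation-preserving M\"obius group acts on $\cO$ by pulling back $\diff\beta$. Moreover $|\psi|,|\tilde\psi|\le C\langle x\rangle^{-3}$ and $|\beta|\le C\langle x\rangle^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The bound for $K_\beta$ gives $E_*>0$. To find a competitor we prescribe the spinor and solve for the potential, as Loss and Yau did in dimension three \cite{LY}. Take a section of $\Sigma^+\Sph^4$ with non-degenerate zeros. In flat coordinates, $\D$ is the quaternionic operator $\partial_0+i\partial_1+j\partial_2+k\partial_3$. Its kernel contains the real linear maps $\diag(3,1,1,1)$ and $\diag(1,1,1,-1)$, whose determinants have opposite signs. So we can modify the section, without creating new zeros, to a section $\psi$ which is harmonic near each zero. Then $\ii\beta\psi=-\D\psi$ defines a smooth real one-form on $\Sph^4$, and hence $E_*<\infty$.

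Let $\beta_\nu$ be a minimizing sequence, with zero modes normalized in $L^{8/3}$. Their gradients are bounded in $L^{8/5}$. By the cocompactness of the Sobolev embedding \cite{Solimini}, after applying similarities a subsequence of the zero modes has a non-zero weak limit. By Rellich's theorem this limit is a zero mode of the weak limit $\beta$ of $\beta_\nu$. Thus $\|\beta\|^2\ge E_*$, and the convergence is strong.

(ii) Let $\psi\neq0$ be \emph{any} zero mode of $\beta\in\cO$. By Lemma \ref{lem-current}, the map $\cV\times L^{8/3}\to L^{8/3}$ given by $(\beta,\psi)\mapsto(1-K_\beta)\psi$ has surjective differential there. The multiplier rule gives a dual zero mode with $(\diff^*\diff+\diff\diff^*)\beta=J(\psi,\tilde\psi)$. As the current is coclosed, $\diff^*\beta=0$ and \eqref{eq-EL} holds. The spinors lie in $L^q$ for all large $q$, so elliptic bootstrapping gives smoothness.

Put $J=\diff^*\diff\beta$ and $W=\{J\ne0\}\neq\emptyset$. By \eqref{eq-EL}, no non-trivial zero mode $\psi$ vanishes anywhere in $W$, and the corresponding $\psi^-\in\ker\D_\beta^*$ equals $\ii J\psi/|\psi|^2$ on $W$. Hence $\dim\ker\D_\beta\le2$.

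Suppose that the dimension is two. Evaluation at a point of $W$ is then bijective on $\ker\D_\beta$, and by the formula for $\psi^-$ also on $\ker\D^*_\beta$. For $x,x'\in W$ let $T$ be the linear map $\psi(x)\mapsto\psi(x')$. It follows that $v\mapsto|v|^2Tv/|Tv|^2$ is linear too, so $|Tv|/|v|$ is constant. Thus there are zero modes $\psi_1,\psi_2$ which are pointwise orthogonal and of equal length on $W$. Locally $\psi_2=e^{\ii\alpha}\mathsf j\psi_1$, where $\mathsf j$ is the parallel quaternionic structure and $\alpha$ is real. Since $\D_{-\beta}\mathsf j\psi_1=0$, we get $(2\beta+\diff\alpha)\psi_2=0$. Then $\diff\beta=0$ on $W$, which is absurd.

So the kernel is one-dimensional. Pairing \eqref{eq-EL} with $\beta$ gives $\int\tilde\psi\,\ii\beta\psi\neq0$, which is algebraic simplicity.

(iii) The form $\diff\beta$ is closed and square integrable on $\Sph^4$. Its coclosed $H^1$ primitive differs from $\beta$ by the differential of a $W^{1,4}$ function, and the same holds in the reverse direction. The $L^{8/3}$ norm of spinors is conformally invariant, and a point is removable for $L^{8/3}$ zero modes and for $H^1$ solutions of \eqref{eq-EL}. Hence the minimization problem and its equations transfer to $\Sph^4$, where the bootstrap applies again. This gives the M\"obius action and the decay of the spinors. The decay of $\beta$ follows from \eqref{eq-EL} and $|J|\le C\langle x\rangle^{-6}$.
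\end{proof}

\subsection{Tails and clusters}

For $\beta\in\cO$ we now normalize the spinors by $\int\tilde\psi\,\ii\beta\psi=1$ and put
\[
\ell_\beta(c)=\int\tilde\psi\,\ii c\,\psi,\qquad s=\int\ii\beta\psi,\qquad\tilde s=\int\tilde\psi\,\ii\beta,\qquad n(\beta)=s\otimes\tilde s .
\]
The functional $\ell_\beta:\cV\to\C$ is the derivative of the simple eigenvalue of $K_\beta$. It is onto by Lemma \ref{lem-current}, it vanishes on exact forms, and $\ell_\beta(\beta)=1$.

Since $\psi=K_\beta\psi$, the limit of $|x|^3|\psi|$ at infinity is a fixed positive multiple of $|s|$, and similarly for $\tilde\psi$. We call $\beta$ \emph{visible} if $n(\beta)\neq0$, that is, if neither spinor vanishes at $\infty\in\Sph^4$. The visible bubbles are open in $\cO$, because by elliptic estimates the spinors on $\Sph^4$ depend continuously on $\beta\in\cO$ in $C^0$. They are dense, because the zero sets are nowhere dense and we may rotate $\Sph^4$.

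A bubble can lose its visibility at no cost in energy. The next result will prevent this.

\begin{proposition}\label{prop-cluster}
There are a compact $\SO(4)$-invariant set $\cK\subset\cO$ and visible bubbles $\beta_1,\dots,\beta_m\in\cK$ with the following property. If $\beta'_1,\dots,\beta'_m\in\cO$ satisfy
\begin{equation}\label{eq-cluster}
\ell_{\beta'_a}(\beta'_l)=\ell_{\beta_a}(\beta_l)\qquad(1\le a,l\le m),
\end{equation}
then at least one $\beta'_a$ is visible, and a single similarity carries all of them into $\cK$.
\end{proposition}

\begin{proof}
Put $\Delta(\beta,\beta')=|\ell_\beta(\beta')-1|+|\ell_{\beta'}(\beta)-1|$. This function on $\cO\times\cO$ is continuous, M\"obius invariant and zero on the diagonal.

Closed balls of radius $\sqrt{E_*}$ in $\cO$ are compact. This follows from Proposition \ref{prop-bubbles} (i), since divergent similarities tend weakly to zero. Using (i) again, we find a compact $\SO(4)$-invariant set $\cK_0\subset\cO$ which meets every orbit of the similarity group. By \eqref{eq-EL}, the inner product with $\beta$ equals $\Re(\zeta_\beta\ell_\beta)$ for a number $\zeta_\beta$, which is continuous and invariant, hence bounded. It follows that $\|\beta-\beta'\|^2\le C\Delta(\beta,\beta')$. So for small $\rho>0$ the set of all $\beta'$ with $\Delta(\beta,\beta')<\rho$ for some $\beta\in\cK_0$ has compact closure $\cK$.

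By the compactness of $\cK_0$, there is $\varepsilon>0$ such that each $\beta\in\cO$ admits $\beta^*\in\cO$ with $\Delta(\beta,\beta^*)<\rho$ for which all $\beta'$ with $\Delta(\beta^*,\beta')\le\varepsilon$ are visible. Consider tuples of bubbles with
\[
\Delta(\beta_1,\beta_a)<\rho\quad\text{for all }a,\qquad\Delta(\beta_a,\beta_l)>\varepsilon\quad\text{for }a\ne l .
\]
A similarity carries any such tuple into $\cK$, so there is a maximal length $m$. Every such tuple of length $m$ has a visible member, since otherwise $\beta_1^*$ could be appended to it. Take one of length $m$, make all its members visible by a rotation of $\Sph^4$, and move it into $\cK$. Any tuple satisfying \eqref{eq-cluster} has the same values of $\Delta$, and the claim follows.
\end{proof}

The number $m$ is a universal constant. It will determine $N_0$.

\section{Dirac operators with point interactions}\label{sec-model}

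\subsection{The model}

Until the end of \S\ref{sec-min}, $(M,g)$ is as in Theorem \ref{thm-main} and is not conformal to the round sphere. Its conformal group is then compact \cite{Ferrand,Obata}. Since \eqref{eq-dym} is conformally invariant, we may assume that this group acts by isometries.

Choose a Hermitian line bundle $L$ for which the index $\frac12c_1(L)^2-\frac18\mathrm{sign}(M)$ of the twisted Dirac operator vanishes. If the signature is zero, take $L$ trivial. Otherwise the intersection form, which is even, is indefinite by Donaldson's theorem \cite{Donaldson}. It then contains a hyperbolic plane \cite[Ch.~V]{Serre}, and so represents the even integer $\frac14\mathrm{sign}(M)$. Give $L$ a connection with harmonic curvature. From now on the spinors and the operator $\D$ on $M$ are twisted by $L$. We write $\Harm$ for the space of harmonic real one-forms.

Let $k_0=\dim\ker\D=\dim\ker\D^*$. Let $\pi$ be the orthogonal projection onto $\ker\D\cong\C^{k_0}$, and let $\phi:\C^{k_0}\to\ker\D^*$ be an isomorphism. For small $\theta\in\Harm\otimes\C$ put
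\[
S_\theta=(\D_\theta+\phi\pi)^{-1}.
\]
On a ball where $\theta=\diff\varphi$, the kernel of $S_\theta-e^{-\ii\varphi}S_0e^{\ii\varphi}$ is smooth, since both terms are parametrices of $\D_\theta$. We denote its value on the diagonal by $S_\theta(p,p)$. For $p\ne q$, $S_\theta(p,q)$ is the kernel of $S_\theta$ itself.

A \emph{probe} over $p\in M$ is a map $n=s\otimes\tilde s:\Sigma^+_p\otimes L_p\to\Sigma_p^-\otimes L_p$ of rank one, or equivalently a non-zero complex null vector. The probes form a manifold of real dimension ten. The group $\SO(4)\times\R_{>0}$ acts transitively on the probes over a point. A \emph{configuration} $\bn=(n_1,\dots,n_k)$ is a tuple of probes over distinct points $p_i$. For $y\in\C^k$ we define
\begin{equation}\label{eq-model}
\cP(\bn,y,\theta)=\det\cM,\qquad
\cM=\begin{bmatrix}
y_i\delta_{ij}+\tilde s_iS_\theta(p_i,p_j)s_j&\tilde s_i(S_\theta\phi)(p_i)\\[0.1cm]
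(\pi S_\theta)(p_j)s_j&\pi S_\theta\phi-1
\end{bmatrix}.
\end{equation}
Multiplying $(n_i,y_i)$ by a constant multiplies the $i$-th row of $\cM$ by that constant. We call a variation of the form $(\dot n_i,\dot y_i)=\alpha_i(n_i,y_i)$, $\dot\theta=0$, with $\alpha_i\in\C$, a \emph{rescaling}.

\subsection{Anchors}

At $\theta=0$ the last diagonal block of $\cM$ vanishes, the columns of $S_0\phi$ are a basis of the zero modes of $\D$, and the rows of $\pi S_0$ are a basis of the dual zero modes. We call $n_1,\dots,n_{k_0}$ \emph{anchors} if, for the configuration consisting of these probes alone, both off-diagonal blocks of $\cM$ are invertible at $\theta=0$. If $k_0=0$ there are no anchors.

Fix anchors and a number $y^0\in\C$. Let $\zeta=(\theta,(n_\iota,y_\iota)_{\iota\le k_0})$ vary near the point $\zeta^0$ at which $\theta=0$ and all $y_\iota=y^0$. The matrix $\cM_\zeta$ of the anchors is invertible. Put
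\[
T_\zeta(p,q)=S_\theta(p,q)-\begin{bmatrix}S_\theta(p,p_\iota)s_\iota&(S_\theta\phi)(p)\end{bmatrix}\cM_\zeta^{-1}\begin{bmatrix}\tilde s_\iota S_\theta(p_\iota,q)\\(\pi S_\theta)(q)\end{bmatrix}.
\]
From $\D_\theta S_\theta=1-\phi\pi S_\theta$ we see that $\D_\theta T_\zeta(\cdot,q)=0$ away from $q$ and the anchors. The transposed equation holds in $q$. Rescalings leave $T_\zeta$ unchanged.

Consider a configuration which begins with the anchors, and call its other probes \emph{free}. Taking the Schur complement gives
\begin{equation}\label{eq-schur}
\cP=\det\cM_\zeta\cdot\det Y,
\end{equation}
where $Y$ is indexed by the free probes, $Y_{ij}=\tilde s_iT_\zeta(p_i,p_j)s_j$ for $i\neq j$, and $Y_{ii}-y_i$ depends only on $n_i$ and $\zeta$. Thus $Y_{ij}Y_{ji}=\Phi_\zeta(n_i,n_j)$ for $i\neq j$, where
\[
\Phi_\zeta(n,n')=\tr\big(n\,T_\zeta(p,q)\,n'\,T_\zeta(q,p)\big)
\]
for probes $n,n'$ over $p\ne q$. We drop the subscript when $\zeta=\zeta^0$.

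\begin{lemma}\label{lem-zeta}
Suppose that a variation $\dot\zeta$ of $\zeta^0$ annihilates $\Phi_\zeta(n,n')$ for all probes over distinct points of some ball not containing an anchor. Then $\dot\zeta$ is a rescaling.
\end{lemma}

\begin{proof}
The hypothesis says that $\dot T(p,q)\otimes T(q,p)+T(p,q)\otimes\dot T(q,p)=0$. Near the diagonal $T(p,q)$ is invertible and of size $\dist(p,q)^{-3}$, while $\dot T=O(\dist(p,q)^{-2})$. Hence $\dot T=\gamma T$ for a function $\gamma(p,q)$ which tends to zero at the diagonal.

Differentiating $\D_\theta T_\zeta=0$ gives $\diff_p\gamma=-\ii\dot\theta$. Let $\varphi$ be a primitive of $\dot\theta$ on the universal cover which vanishes at a lift of $q$. Then $\dot T(\cdot,q)+\ii\varphi T(\cdot,q)$ is harmonic off a discrete set and zero near that lift. It vanishes identically by unique continuation. So $\varphi$ has no periods, and $\dot\theta=0$. By unique continuation in both variables, $\dot T=0$ everywhere.

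For $\theta=0$, inverting $\cM_\zeta$ gives
\[
T_\zeta=S_0-\sum_\iota S_0(\cdot,p_\iota)s_\iota\otimes\tilde\eta_\iota-\sum_\iota\eta_\iota\otimes\tilde s_\iota S_0(p_\iota,\cdot)+\sum_{\iota,\iota'}\cM_{\iota\iota'}\,\eta_\iota\otimes\tilde\eta_{\iota'},
\]
where $\eta_\iota$ and $\tilde\eta_\iota$ are the bases of zero modes and of dual zero modes which are dual to the $\tilde s_\iota$ and the $s_\iota$. The pole of order four of $\dot T$ at $p_\iota$ must vanish, so $\dot p_\iota=0$. The poles of order three then show that $\dot s_\iota$ and $\dot{\tilde s}_\iota$ are multiples of $s_\iota$ and $\tilde s_\iota$. After subtracting a rescaling we have $\dot n_\iota=0$. What remains is $\sum\dot y_\iota\,\eta_\iota\otimes\tilde\eta_\iota=0$, so $\dot y_\iota=0$.
\end{proof}

\subsection{Rigid configurations}

Conformal Killing fields are the parallel sections of a smooth connection on a vector bundle of rank fifteen \cite{Geroch}. They therefore extend across isolated points. Also, the dimension of the space of such fields on the complement of small balls about the anchors stabilizes as the radius decreases. We can thus fix the complement $\Omega$ of small open balls about the anchors so that every conformal Killing field on the interior of $\Omega$ extends to a Killing field of $M$.

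A variation of a configuration is called \emph{transverse} if $\sum g(\dot p_i,\xi(p_i))=0$ for all Killing fields $\xi$, where the sum runs over the free probes.

\begin{lemma}\label{lem-rigid}
There is a finite set $\cS$ of at least three probes over distinct points of $\Omega$, which may be chosen to avoid any given finite set of points, with the following property. For every configuration whose free probes lie over $\Omega$ and include $\cS$:
\begin{enumerate}
\item The graph on the free probes whose edges are the pairs with $\Phi(n_i,n_j)\ne0$ is connected.
\item There are three families of $k_0$ pairs of free probes, all pairs being disjoint, such that in each family the gradients of $\Phi_\zeta(n_i,n_j)$ with respect to $(y_\iota)_{\iota\le k_0}$ form a basis of $\C^{k_0}$.
\item If a transverse variation of $\zeta$ and of the free probes annihilates all $\Phi_\zeta(n_i,n_j)$, then it fixes the free probes and $\dot\zeta$ is a rescaling.
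\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\exp_qx$. The leading term of $T(p,q)$ is a multiple of $x/|x|^4$. Since $xn'x=|x|^2n'-2g(n',x)x$, the leading term of $\Phi(n,n')$ is a non-zero multiple of
\[
Q_x(n,n')=|x|^{-6}g(n,n')-2|x|^{-8}g(n,x)g(n',x),
\]
with $g$ extended bilinearly. The remainder is $O(|x|^{-5})$, and so is the derivative of $\Phi_\zeta$ in $\zeta$. The expansion may be differentiated, as $T_\zeta$ is locally the kernel of a classical pseudodifferential operator. The polynomial $|x|^2$ is irreducible, so $x\mapsto Q_x(v,v')$ is not identically zero when $v,v'\ne0$. It decays at infinity, so none of its directional derivatives vanishes identically either.

\smallskip
\emph{Reference probes.} Let $\dot n\neq0$ be a variation of a probe $n$ over $p\in\Omega$. The leading term of $\partial_{\dot n}\Phi(n,n')$ is $\dot p\cdot\partial_xQ_x(n,n')$ if $\dot p\neq0$, and $Q_x(\dot n,n')$ otherwise. Hence $\partial_{\dot n}\Phi(n,n')\ne0$ for some $n'$ over a nearby interior point of $\Omega$. By homogeneity and compactness we find a finite set $\cS_0$ of probes over $\Omega$ such that
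\begin{equation}\label{eq-immersion}
\dot n\mapsto\big(\partial_{\dot n}\Phi(n,n')\big)_{n'}\quad\text{is injective for every $n$ over $\Omega$,}
\end{equation}
where $n'$ runs over the members of $\cS_0$ not lying over the same point as $n$. This property is stable under small perturbations of $\cS_0$. So we may place $\cS_0$, and all probes added below, over distinct points outside the given finite set.

\smallskip
\emph{The choice of $\cS$.} By unique continuation, $\Phi(\cdot,n')$ is non-zero on a dense open set. Add a probe which is joined by an edge to every member of $\cS_0$. Taking $\dot n=n$ in \eqref{eq-immersion} shows that every probe over $\Omega$ is joined to some member of $\cS_0$. This gives (i). By Lemma \ref{lem-zeta}, the gradients in (ii) span $\C^{k_0}$ as the pair varies, so we can add pairs satisfying (ii). We also add probes over enough points that no non-zero Killing field vanishes at all of them.

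For a finite set $\cS$ containing these probes, let $\mathcal R(\cS)$ be the real vector space of variations of $\zeta$ and of the members of $\cS$ that annihilate $\Phi_\zeta$ on all pairs. If $\cS\subset\cS'$, the restriction map $\mathcal R(\cS')\to\mathcal R(\cS)$ is injective by \eqref{eq-immersion}. Choose $\cS$ with $\dim\mathcal R(\cS)$ minimal. Then all these restriction maps are bijective.

\smallskip
\emph{Proof of (iii).} Restrict the given variation to $\cS$. By adding one or two probes to $\cS$, we extend it uniquely to a variation $\Xi(n)$ of every probe $n$ over the interior of $\Omega$ minus a finite set, in such a way that
\begin{equation}\label{eq-Xi}
\big(\partial_{\dot\zeta}+\partial_{\Xi(n)}+\partial_{\Xi(n')}\big)\Phi_\zeta(n,n')=0
\end{equation}
for all pairs over distinct points. By \eqref{eq-immersion}, $\Xi(n)$ is the solution of an injective linear system with smooth coefficients. So $\Xi$ is smooth. For the same reason, the given variation of any free probe $n_i$ is the limit of $\Xi(n)$ as $n\to n_i$.

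Let $\xi(n)$ and $v(n)$ be the horizontal and vertical parts of $\Xi(n)$, and let $p\to q$ in \eqref{eq-Xi}. The terms of order $|x|^{-7}$ give $(\xi(n)-\xi(n'))\cdot\partial_xQ_x(n,n')=0$ for all $n,n'$ over $q$. Hence $\xi$ depends only on the base point. The terms of order $|x|^{-6}$ then give
\begin{equation}\label{eq-order6}
(\nabla_x\xi)\cdot\partial_xQ_x(n,n')+Q_x(v(n),n')+Q_x(n,v(n'))=0.
\end{equation}
Multiplying by $|x|^{10}$, we see that $|x|^2$ divides $g(\nabla_x\xi,x)g(n,x)g(n',x)$, and hence divides $g(\nabla_x\xi,x)$. So $\xi$ is conformal Killing, and it extends to a Killing field of $M$. Since $\dot p_i=\xi(p_i)$ for all free probes, transversality gives $\xi=0$.

Now \eqref{eq-order6} with $n'=n$ gives $v=0$. Thus $\Xi=0$, and Lemma \ref{lem-zeta} applies to $\dot\zeta$.
\end{proof}

\subsection{A finite system of constraints}

We now detect this rigidity through finitely many zeros of $\cP$. We take them in an affine family whose dimension does not depend on $M$. This is what makes $N_0$ universal.

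Write $\R^{56}=\R^6\oplus\R^{50}$. Let $H=(H',H''):\R^{56}\to\C^k$ and $\Theta:\R^{56}\to\Harm$ be real linear maps, and let $y\in\C^k$, $\theta\in\Harm$. For a finite set $X\subset\R^{56}$ put
\begin{equation}\label{eq-F}
\mathcal F_X(\bn,y,H,\theta,\Theta)=\big(\cP(\bn,\,y+Hx,\,\theta+\Theta x)\big)_{x\in X}\in\C^X .
\end{equation}
A rescaling now acts on $(n_i,y_i,H_i)$, where $H_i$ is the $i$-th component of $H$, and it fixes $\theta$ and $\Theta$. We write $\one=(1,\dots,1)$.

\begin{proposition}\label{prop-constraints}
Let $\bn^0$ be a configuration as in Lemma \ref{lem-rigid} with $k\ge7\dim\Harm$ probes. There are $H^0$ with $(H^0)''=0$, and a finite set $X$ disjoint from $\R^6$, such that $\mathcal F_X$ vanishes at $(\bn^0,y^0\one,H^0,0,0)$ and at this point:
\begin{enumerate}
\item The derivative of $\mathcal F_X$ with respect to $H''$ is surjective.
\item Every transverse variation with $\dot H''=0$ in the kernel of $\diff\mathcal F_X$ is a rescaling.
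\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\R^6$ with $\C^3$. We take $H_\iota^0=0$ for the anchors. For the free probes we take $H^0_i=h_i$, where the $h_i$ are complex linear forms on $\C^3$, any three of which are independent. Put $\mathfrak l_{ij}=\ker h_i\cap\ker h_j$. We choose the forms so that, for the pairs in the $\mu$-th family of Lemma \ref{lem-rigid} (ii), the line $\mathfrak l_{ij}$ is close to the $\mu$-th coordinate axis. Then, for a complex linear map $Z:\C^3\to\C^{k_0}$,
\begin{equation}\label{eq-lines}
\sum_\iota\partial_{y_\iota}\Phi_\zeta(n_i,n_j)\,Z_\iota=0\ \text{ on }\mathfrak l_{ij}\text{ for all }i\ne j\qquad\Longrightarrow\qquad Z=0 .
\end{equation}
In Steps 1--3 we only consider $x\in\C^3$. At the base point, the matrix in \eqref{eq-schur} is $Y(x)=\diag(h_i(x))+W$ with $W$ constant. Let $\mathcal X=\{\det Y=0\}\subset\C^3$, and let $k'$ be the number of free probes.

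\smallskip
\emph{Step 1: $\det Y$ is irreducible.} The leading form of $\det Y$ is $\prod h_i$, so a non-trivial factorization divides the free probes into two classes. Take $i$ and $j$ in different classes and $0\ne v\in\mathfrak l_{ij}$. The coefficient of $t^{k'-2}$ in $\det Y(x+tv)$ is a non-zero multiple of
\[
(h_i(x)+W_{ii})(h_j(x)+W_{jj})-W_{ij}W_{ji}.
\]
By the factorization it is also a product of two affine functions of $x$. This forces $W_{ij}W_{ji}=0$ for all such $i,j$, contrary to Lemma \ref{lem-rigid} (i).

\smallskip
\emph{Step 2: holomorphic variations.} Consider a transverse variation with $\dot H'$ complex linear and $\dot\Theta=0$, where we allow $\dot\theta$ to be complex. Suppose that $\dot\cP=0$ on $\mathcal X$. We claim that the variation is a rescaling.

Write $\dot Y=U+V(x)$, with $U$ constant and $V$ linear in $x$. The variation of $\det Y$ is a polynomial of degree at most $k'$ which vanishes on $\mathcal X$. By Step 1, $\tr(Y^{-1}\dot Y)$ is therefore constant. We expand this function in homogeneous terms at infinity.

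The term of degree zero shows that $\sum V_{ii}/h_i$ is constant, so $V_{ii}=\alpha_ih_i$. After subtracting a rescaling we may assume that $V_{ii}=0$, and then the constant is zero. The term of degree $-1$ gives
\[
\sum_i\frac{U_{ii}}{h_i}=\sum_{i<j}\frac{W_{ij}V_{ji}+W_{ji}V_{ij}}{h_ih_j}.
\]
Hence each numerator on the right vanishes on $\mathfrak l_{ij}$. This numerator equals $\sum_\iota\partial_{y_\iota}\Phi_\zeta(n_i,n_j)\dot H'_\iota$. By \eqref{eq-lines}, $\dot H'_\iota=0$ for the anchors. It follows that $V=0$, $\dot H'=0$ and $U_{ii}=0$. The term of degree $-2$ now gives
\[
\sum_{i<j}\frac{W_{ij}U_{ji}+W_{ji}U_{ij}}{h_ih_j}=0 .
\]
So the variation annihilates every $\Phi_\zeta(n_i,n_j)$. By Lemma \ref{lem-rigid} (iii), after subtracting a rescaling of the anchors we have $\dot\zeta=0$ and $\dot\bn=0$. Finally $\dot y_i=U_{ii}=0$. This proves the claim.

In the special case $\dot\bn=0$, $\dot H'=0$ we obtain:
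\begin{equation}\label{eq-indep}
\text{the partial derivatives of $\cP$ in $y$ and $\theta$ are $\C$-linearly independent on $\mathcal X$.}
\end{equation}

\smallskip
\emph{Step 3: general variations.} For an arbitrary transverse variation, $\dot\cP=g_0+\sum_{\mu=1}^3\bar x_\mu g_\mu$ with polynomials $g_\mu(x)$. Here $g_\mu$, $\mu\geq 1$, is the derivative of $\cP$ in the direction given by the coefficient of $\bar x_\mu$ in $(\dot H'x,\dot\Theta x)$. Suppose that $\dot\cP=0$ on $\mathcal X$. By Step 1 the regular part of $\mathcal X$ is connected and lies in no plane, so $1,\bar x_1,\bar x_2,\bar x_3$ are independent over the holomorphic functions on it. Hence all $g_\mu$ vanish on $\mathcal X$.

By \eqref{eq-indep}, $\dot H'$ and $\dot\Theta|_{\C^3}$ are complex linear. As $\dot\Theta$ takes real values, $\dot\Theta|_{\C^3}=0$. By Step 2 the variation is a rescaling.

\smallskip
\emph{Step 4: the set $X$.} The variations considered in Step 3 form a real vector space of dimension at most $24k+7\dim\Harm\le25k$. Choose $25k$ points $x_j$ and $\dim\Harm$ points $x'_j$ in the regular part of $\mathcal X$ such that:
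\begin{itemize}
\item a transverse variation with $\dot\cP(x_j)=0$ for all $j$ is a rescaling;
\item the map $\dot\theta\mapsto(\partial_{\dot\theta}\cP(x'_j))_j$ is injective;
\item the gradients $\partial_y\cP\in\C^k$ at any $k$ of the chosen points are independent.
\end{itemize}
By Step 3, \eqref{eq-indep} and analyticity, each condition holds for an open dense set of choices.

Divide the $x_j$ into $50$ groups of at most $\lceil k/2\rceil$ points. Let $e_1,\dots,e_{50}$ be the standard basis of $\R^{50}$, and let $\varrho$ be large. For each $\mu\le50$, put into $X$ the points $x_j+e_\mu$ with $x_j$ in group $\mu$, and all points $x'_j+\varrho e_\mu$.

The vector $H''e_\mu\in\C^k$ enters only the constraints with index $\mu$, and there are at most $k$ of them. This proves (i). For (ii), let $\varepsilon$ be the norm, modulo rescalings, of the variation of $(\bn,y,H',\theta,\Theta|_{\R^6})$. The constraints at $x'_j+\varrho e_\mu$ give $|\dot\Theta e_\mu|\le C\varepsilon/\varrho$. The other constraints give $\varepsilon\le C\max_\mu|\dot\Theta e_\mu|$. For large $\varrho$, both quantities vanish.
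\end{proof}

\section{Concentrated potentials}\label{sec-reduction}

\subsection{Local eigenvalues}

Fix distinct points $p^0_1,\dots,p^0_k$ and small balls $U_i$ about them with disjoint closures. Over each $U_i$ we fix an orthonormal frame and a trivialization of $L$. These trivialize the spinor bundles.

Let $\beta\in\cV$, let $p$ be near some $p_i^0$, and let $\lambda>0$ be small. In normal coordinates at $p$, multiply $\lambda^{-1}\beta(x/\lambda)$ by a fixed radial cutoff supported in $U_i$, and then subtract the harmonic part. We call the result $\beta[p,\lambda]$. As $\lambda\to0$, the subtracted part tends to zero and $\|\beta[p,\lambda]\|\to\|\beta\|$.

A complex one-form $b$ is \emph{$\delta$-concentrated} at $(p_i,\lambda_i)_{i\le k}$ if
\[
\Big\|b-\sum_i\beta_i[p_i,\lambda_i]\Big\|_{L^4}\le\delta\qquad\text{for some }\beta_i\in\cK .
\]
A sequence of such forms with $\lambda_i\to0$ \emph{has profiles} $\beta_i'\in\cV$ if $b-\sum\beta_i'[p_i,\lambda_i]\to0$ in $L^4$. We usually omit the index of a sequence. A hat denotes rescaling at $(p_i,\lambda_i)$. Thus $\hat b(x)=\lambda_i b(\lambda_i x)$ for one-forms, and $\hat\psi(x)=\lambda_i^{3/2}\psi(\lambda_i x)$ for spinors.

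Define $K_i(b)=-1_{U_i}S_0\,\ii b\,1_{U_i}$.

\begin{lemma}\label{lem-eigen}
There are $\delta,\eta,C>0$ such that the following holds when the $\lambda_i$ are small and $b$ is $2\delta$-concentrated.
\begin{enumerate}
\item $K_i(b)$ has exactly one eigenvalue $1-t_i(b)$ with $|t_i|\le\eta$, and it is algebraically simple. On the complementary spectral subspace of $L^{8/3}$, the inverse of $1-K_i(b)$ has norm at most $C$.
\item There are right and left eigenvectors $\psi_i$ and $\tilde f_i=\tilde\psi_i\,\ii b$, where $(1-t_i)\tilde\psi_i=-\tilde f_iS_0$ on $U_i$, such that $\int\tilde f_i\psi_i=1$. After rescaling, $\psi_i$ and $\tilde\psi_i$ are bounded by $C$ in $L^{32/23}\cap L^4$. Moreover $\hat\psi_i$ lies within $\frac12$ in $L^{8/3}$ of a zero mode of $\beta_i$ of norm one.
\item Put $f_i=\ii b\psi_i$, $s_i=\int_{U_i}f_i$, $\tilde s_i=\int_{U_i}\tilde f_i$ and $N_i(b)=s_i\otimes\tilde s_i$. Then $t_i$ and $N_i$ are holomorphic in $b$, and
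\begin{equation}\label{eq-tail-upper}
t_i'(b)c=-(1-t_i)\int_{U_i}\tilde\psi_i\,\ii c\,\psi_i,\qquad|s_i|,|\tilde s_i|\le C\lambda_i^{3/2-1/8}.
\end{equation}
\item Along a sequence with profiles $\beta_i'$, the eigenvalue converges to that of $K_{\beta_i'}$. The rescaled spinors, suitably normalized, converge in $L^{32/23}\cap L^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling, the kernel $\hat S$ of $1_{U_i}S_01_{U_i}$ is bounded by $C|x-y|^{-3}$ and converges to that of $\mathsf G$ locally uniformly off the diagonal. For $\beta\in C_c^\infty$ and $\frac43<q<\infty$, it follows that $-\hat S\,\ii\beta\to K_\beta$ in operator norm on $L^q(\R^4)$. Indeed, $|x|^{-3}$ is integrable near zero and lies in $L^q$ near infinity. By the Hardy-Littlewood-Sobolev inequality, this convergence extends to all $\beta\in L^4$, uniformly on compact sets.

So the rescaled operator $K_i(b)$ is within $C\delta+o(1)$ of $K_{\beta_i}$ on $L^q$ for $q=\frac{32}{23},\frac83,4$, and the same holds for the transposed problem. The assertions now follow from Proposition \ref{prop-bubbles} (ii), the compactness of $\cK$, and perturbation theory for a simple eigenvalue. The bound for $s_i$ and $\tilde s_i$ is H\"older's inequality on a ball of radius $C/\lambda_i$, since $1-\frac14-\frac{23}{32}=\frac1{32}$.
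\end{proof}

The quantities $t_i(b)$ and $N_i(b)$ do not depend on the choice of $p_i$, $\lambda_i$ and $\beta_i$. When $N_i(b)\neq0$, we regard it as a probe over $p_i$.

\subsection{The tails of the eigenvectors}

Convergence in $L^4$ does not control $s_i$ up to a bounded factor. It does give the following.

\begin{lemma}\label{lem-tail}
Consider a sequence of $2\delta$-concentrated forms with profiles $\beta_i'\in\cO$, and let $0<\gamma<1$.
\begin{enumerate}
\item If $\beta_i'$ is visible, then $\lambda_i^{-3/2-\gamma}|s_i|\to\infty$.
\item If $\lambda_i^{-3/2-\gamma}|s_i|\to\infty$, then $\|\dist(\cdot,p_i)^{2+\gamma}f_i\|_{L^2}=o(|s_i|)$.
\end{enumerate}
The same holds for $\tilde s_i$ and $\tilde f_i$.
\end{lemma}

\begin{proof}
We work on the rescaled ball. Put $R=1/\lambda_i$, $\psi=\hat\psi_i$, $f=\ii\hat b\psi$, $s=R^{3/2}s_i$ and $w=\langle x\rangle^{2+\gamma}$. We claim that
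\begin{equation}\label{eq-weighted}
\|w\psi\|_{L^4}\le C\big(\|wf\|_{L^2}+R^\gamma|s|\big).
\end{equation}
Recall that $(1-t_i)\psi=-\hat Sf$. On the unit ball, \eqref{eq-weighted} follows from the Hardy-Littlewood-Sobolev inequality. For $|x|\geq1$ write
\[
\hat Sf(x)=\hat S(x,0)s+\int\big(\hat S(x,y)-\hat S(x,0)\big)f(y)\,\diff y.
\]
The first term contributes $CR^\gamma|s|$. Let $a_l$ be the $L^2$ norm of $wf$ on $\{\langle y\rangle\sim2^l\}$. This piece of $f$ has $L^1$ norm at most $C2^{-\gamma l}a_l$. Its contribution to the weighted $L^4$ norm of the second term on $\{|x|\sim2^j\}$ is at most
\[
C2^{-(1-\gamma)(j-l)}a_l\quad(l<j-2),\qquad Ca_l\quad(|l-j|\le2),\qquad C2^{-\gamma(l-j)}a_l\quad(l>j+2).
\]
Here we used, in this order, the bound $|\nabla_y\hat S|\le C|x-y|^{-4}$, the Hardy-Littlewood-Sobolev inequality, and the bound $|\hat S|\le C|x-y|^{-3}$. Summing gives \eqref{eq-weighted}.

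Since $\hat b$ converges in $L^4$, its norm outside a large fixed ball is as small as we please. Inside that ball $f$ is bounded in $L^2$. Inserting \eqref{eq-weighted} into $f=\ii\hat b\psi$ and absorbing, we obtain for each $\varepsilon>0$ that eventually
\[
\|wf\|_{L^2}\le C_\varepsilon+\varepsilon R^\gamma|s| .
\]
Scaling back gives (ii). If $R^\gamma|s|$ is bounded along a subsequence, then by \eqref{eq-weighted} the zero mode of $\beta_i'$ lies in $w^{-1}L^4$. This is impossible if its length is asymptotic to a positive multiple of $|x|^{-3}$, which proves (i).
\end{proof}

\subsection{Convergence to the model}

For small $\theta\in\Harm$ write $\theta=\diff\varphi_i$ on $U_i$, with $\varphi_i(p_i)=0$. Put
\[
\mathcal T=1-\sum_ie^{-\ii\varphi_i}K_i(b)e^{\ii\varphi_i},\qquad
\mathcal W=S_\theta-\sum_i1_{U_i}e^{-\ii\varphi_i}S_0e^{\ii\varphi_i}1_{U_i}.
\]
Then $1+S_\theta\ii b=\mathcal T+\mathcal W\ii b$. The map $\psi\mapsto(\psi,-\pi\psi)$ identifies $\ker\D_{b+\theta}$ with the kernel of
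\begin{equation}\label{eq-block}
\begin{bmatrix}\mathcal T+\mathcal W\ii b&S_\theta\phi\\ \pi S_\theta\ii b&\pi S_\theta\phi-1\end{bmatrix}\qquad\text{on }L^{8/3}\oplus\C^{k_0}.
\end{equation}
Split $L^{8/3}$ into the span of the $e^{-\ii\varphi_i}\psi_i$ and the common kernel of the $\tilde f_ie^{\ii\varphi_i}$. On the second summand $\mathcal T$ has a uniformly bounded inverse. If $\mathcal W\ii b$ is small, we can eliminate this summand from \eqref{eq-block}. Let $\cQ(b,\theta)$ be the determinant of the resulting Schur complement, a matrix of size $k+k_0$.

The function $\cQ$ is smooth, it is holomorphic in $b$, and it vanishes exactly when $b+\theta$ has a non-trivial zero mode. At a zero with $\diff\cQ\neq0$ the kernel is one-dimensional. Near such a zero, $\cQ$ is a non-vanishing multiple of the $1\times1$ Schur complement of $\D_{b+\theta}$. Hence
\begin{equation}\label{eq-dQ}
\diff\cQ(\dot b,\dot\theta)=\int\tilde\psi\,\ii(\dot b+\dot\theta)\psi
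\end{equation}
for a suitable zero mode $\psi$ and dual zero mode $\tilde\psi$ of $b+\theta$.

\begin{proposition}\label{prop-limit}
Let $\sigma\to0$. Let $b$ be a sequence of $\delta$-concentrated forms with profiles in $\cO$ and with $\lambda_i^{7/2}\le\sigma$. Let $c$ be a sequence of complex one-forms bounded in $L^4$. Suppose that the probes $N_i(b)/\sigma$ converge to a configuration $\bn$, that $\theta\to\theta^\infty$, and that
\[
t_i(b)/\sigma+t_i'(b)c\to y_i .
\]
Then $\cQ(b+\sigma c,\theta)$ is eventually defined, and $\sigma^{-k}\cQ(b+\sigma c,\theta)\to\cP(\bn,y,\theta^\infty)$.
\end{proposition}

\begin{proof}
By Cauchy's estimates and \eqref{eq-tail-upper},
\[
t_i(b+\sigma c)=t_i(b)+\sigma t_i'(b)c+O(\sigma^2),\qquad N_i(b+\sigma c)=N_i(b)+O(\sigma\lambda_i^{11/4}).
\]
So we may replace $b$ by $b+\sigma c$, which is $2\delta$-concentrated, and assume that $c=0$.

The product $|s_i||\tilde s_i|$ is comparable to $\sigma\ge\lambda_i^{7/2}$. By \eqref{eq-tail-upper}, both factors are at least $C^{-1}\lambda_i^{3/2+5/8}$. Lemma \ref{lem-tail} (ii) with $\gamma=\frac34$ shows that $f_i=o(|s_i|)$ in $L^2$ away from $p_i$. By the Cauchy-Schwarz inequality it also gives $\int\dist(\cdot,p_i)|f_i|=o(|s_i|)$. The same holds for $\tilde f_i$. The factors $e^{\mp\ii\varphi_i}$ preserve these estimates and change the integrals only by $o(|s_i|)$ and $o(|\tilde s_i|)$, so we suppress them.

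The operator $\mathcal W$ is bounded from $L^2$ to $L^4$. Its kernel is smooth near each $(p_i,p_j)$, where its value is $S_\theta(p_i,p_j)$. When one variable is near some $p_j$, the kernel is bounded and Lipschitz in that variable, uniformly in the other. Therefore
\[
\|\mathcal Wf_j\|_{L^4}\le C|s_j|,\qquad\|\tilde f_i\mathcal W\|_{L^4}\le C|\tilde s_i|,\qquad
\tilde f_i\mathcal Wf_j=\tilde s_iS_\theta(p_i,p_j)s_j+o(|\tilde s_i||s_j|).
\]
Similarly $\tilde f_iS_\theta\phi=\tilde s_i(S_\theta\phi)(p_i)+o(|\tilde s_i|)$ and $\pi S_\theta f_j=(\pi S_\theta)(p_j)s_j+o(|s_j|)$.

Next, $b\to0$ in $L^{8/3}$, and $b\to0$ in $L^4$ away from the points $p_i$. So $\mathcal W\ii b$ and $\pi S_\theta\ii b$ tend to zero in operator norm on $L^{8/3}$, and the functional $\tilde f_i\mathcal W\ii b$ has norm $o(|\tilde s_i|)$. The elimination is thus possible, and it changes each of the entries above only within its stated error. It changes the last diagonal block by $o(1)$.

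Finally, conjugate by a diagonal matrix to arrange $|s_i|=|\tilde s_i|$, and divide the first $k$ rows and columns by $\sqrt\sigma$. Along any subsequence on which $s_i/\sqrt\sigma$ and $\tilde s_i/\sqrt\sigma$ converge, the Schur complement converges to the matrix \eqref{eq-model}.
\end{proof}

\section{The constrained minimization problem}\label{sec-min}

Let $m$ be as in Proposition \ref{prop-cluster}, and put $r=m+56m(m+1)$. In this section we prove the following.

\begin{proposition}\label{prop-abelian}
For each large integer $\nu$ there are positive rationals $\kappa_1,\dots,\kappa_r$ and finitely many distinct vectors $\rho_j\in\Q^r$ with the following property. Let $\Lambda=\Lambda_\nu\ge\nu^2$ be any sequence. Then for large $\nu$ there are smooth real one-forms $A,u_1,\dots,u_r$, and smooth zero modes $\psi_j$ and dual zero modes $\tilde\psi_j$ of $A+\sum_h\rho_{jh}u_h$, such that
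\begin{equation}\label{eq-abelian}
\Lambda\,\diff^*\diff A=\sum_jJ(\psi_j,\tilde\psi_j),\qquad\kappa_h^2\,\diff^*\diff u_h=\sum_j\rho_{jh}J(\psi_j,\tilde\psi_j).
\end{equation}
The energy $\cE=\Lambda\|\diff A\|_{L^2}^2+\sum_h\kappa_h^2\|\diff u_h\|^2_{L^2}$ has a finite positive limit as $\nu\to\infty$.
\end{proposition}

\subsection{The limiting configuration}

Let $\beta_1,\dots,\beta_m$ be the bubbles of Proposition \ref{prop-cluster}. For $1\le a\le m$ and $0\le l\le m$ put
\[
y^0_{a0}=0,\qquad y^0_{al}=-\ell_{\beta_a}(\beta_l)\quad(l\ge1).
\]
In particular $y_{aa}^0=-1$.

A \emph{site} consists of a point $p_i^0$, an oriented orthonormal frame at it, and a number $\lambda_i^0>0$. Through the frame, it carries the $m$ probes $n^0_{ia}=(\lambda_i^0)^3n(\beta_a)$.

We first choose $k_0$ sites such that, for every $a$, the probes $n^0_{\iota a}$ are anchors. This can be done one site at a time. At each step, finitely many given non-zero spinors in $\ker\D$ or $\ker\D^*$ must pair non-trivially with the factors of the new probes. By unique continuation there is a new point at which none of them vanishes, and then a generic frame will do.

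Next, for each $(a,l)$, take a set $\cS$ from Lemma \ref{lem-rigid} for the anchors $n^0_{\iota a}$ and the value $y^0=y^0_{al}$. We choose these sets over disjoint sets of points. For each member of $\cS$, add a site at which $n^0_{ia}$ is that member. Add further sites in $\Omega$ until their number $k$ is at least $7\dim\Harm$. Proposition \ref{prop-constraints} then applies to $\bn_a^0=(n^0_{ia})_i$ and $y^0_{al}$, and gives $H^0_{al}$ and $X_{al}$. We use \S\ref{sec-reduction} with frames that extend those of the sites.

Let $\mathscr S\subset M^k$ be a small submanifold through $p^0$ whose tangent space at $p^0$ consists of the transverse variations. Consider parameters
\[
z=\big(p,\ (\bn_a)_a,\ (y_{al},H_{al},\theta_{al},\Theta_{al})_{a,l}\big),
\]
where each $\bn_a$ is a configuration over $p=(p_1,\dots,p_k)$. Let $z^0$ be the point with entries $p^0$, $\bn_a^0$ and $(y^0_{al}\one,H^0_{al},0,0)$.

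\begin{lemma}\label{lem-isolated}
The point $z^0$ is an isolated solution of the system
\begin{equation}\label{eq-limit-system}
p\in\mathscr S,\qquad H''_{al}=0,\qquad y_{aa}=y_{a0}-\one,\qquad\mathcal F_{X_{al}}(\bn_a,y_{al},H_{al},\theta_{al},\Theta_{al})=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop-constraints} (ii), a solution of the linearized system is a rescaling for each $(a,l)$. Its coefficients $\alpha_{ia}$ are determined by $\dot\bn_a$, so they do not depend on $l$. Thus $\dot y_{a0}=0$ and $\dot y_{aa}=-(\alpha_{ia})_i$. These two vectors are equal, so all $\alpha_{ia}$ vanish. The linearization is therefore injective.
\end{proof}

Fix a small closed coordinate ball $\mathscr B$ about $z^0$ which contains no other solution.

\subsection{Admissible fields}

Put $\sigma=1/\nu$. Let $X^\nu_{al}\subset\Q^{56}$ be approximations of $X_{al}$ which converge to it point by point. The unknowns are real $H^1$ one-forms
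\[
A,\qquad B_1,\dots,B_m,\qquad C_{al}=(C'_{al},C''_{al})\ \text{ with values in }\R^6\oplus\R^{50}.
\]
We set $B_0=0$. The forms $u_h$ of Proposition \ref{prop-abelian} will be the $B_a$ and the components of the $C_{al}$. The constraints are:
\begin{equation}\label{eq-constraints}
A+B_a+\sigma\big(B_l+x\cdot C_{al}\big)\ \text{ has a non-trivial zero mode, for all $a$, $l$ and $x\in X^\nu_{al}$.}
\end{equation}
They define the vectors $\rho_j$, which are distinct for large $\nu$.

Write each form as $u=\bar u+u^\perp$, with $\bar u$ its harmonic part, and put $b_a=A^\perp+B_a^\perp$. Suppose that all $b_a$ are $\delta$-concentrated at $(p,\lambda)$. With $t=(t_1,\dots,t_k)$, we define the parameter $z$ of the fields by $p$ and
\begin{gather*}
n_{ia}=N_i(b_a)/\sigma,\qquad y_{al}=t(b_a)/\sigma+t'(b_a)B_l^\perp,\qquad H_{al}x=t'(b_a)(x\cdot C^\perp_{al}),\\
\theta_{al}=\bar A+\bar B_a+\sigma\bar B_l,\qquad\Theta_{al}x=\sigma\,x\cdot\bar C_{al}.
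\end{gather*}
By Proposition \ref{prop-limit}, along suitable sequences the constraints \eqref{eq-constraints} converge to the last equation in \eqref{eq-limit-system}.

We call the fields, together with $(p,\lambda)$, \emph{admissible} if they satisfy \eqref{eq-constraints} and
\begin{enumerate}[label=(A\arabic*)]
\item each $b_a$ is $\delta$-concentrated at $(p,\lambda)$, and $\lambda_i^{7/2}\le\sigma$;
\item $z\in\mathscr B$;
\item $\|A\|\le\sigma$, and $\|B_a\|,\|C_{al}\|\le R$;
\item $\dist(p,\mathscr S)\le\sigma^{1/5}$.
\end{enumerate}
The constant $R$ is fixed in the next lemma. We write $\|C'\|^2=\sum\|C'_{al}\|^2$, and similarly for $C''$.

\begin{lemma}\label{lem-test}
For a suitable $R$ with $R^2>kE_*$ and all large $\nu$, there are admissible fields with
\[
A=0,\qquad\|B_a\|^2\to kE_*,\qquad\|C''\|\to0,\qquad\|C'\|^2\le R^2-2 .
\]
\end{lemma}

\begin{proof}
Take $p=p^0$ and $\lambda_i=\lambda_i^0\sigma^{1/3}$. Let $\gamma_a$ be a real linear right inverse of $\ell_{\beta_a}$ with values in $C_c^\infty$. For $v\in\C^k$ put
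\begin{equation}\label{eq-Gamma}
\Gamma_a(v)=-\sum_i\gamma_a(v_i)[p_i,\lambda_i].
\end{equation}
By Lemma \ref{lem-eigen}, the map $v\mapsto t\big(\sum_i\beta_a[p_i,\lambda_i]+\Gamma_a(v)\big)$ converges uniformly near $0$ to a map which fixes $0$ and has derivative the identity there. By Brouwer degree it has a zero $v_a\to0$. Put $B_a=\sum_i\beta_a[p_i,\lambda_i]+\Gamma_a(v_a)$. Then $y_{al}\to y^0_{al}\one$.

The harmonic parts subtracted in this construction are $O(\sigma^{1/3})$, because $|\beta_a|\le C\langle x\rangle^{-2}$. Hence $|\hat B_a|\le C\langle x\rangle^{-2}$ on each rescaled ball, and $\hat B_a\to\beta_a$ in $L^{32/9}$. By Lemma \ref{lem-eigen} (iv), $N_i(B_a)/\sigma\to n^0_{ia}$.

Now put $x\cdot C_{al}=\Gamma_a(Hx)$, where $H=((H^0_{al})',H'')$ and $H''$ is small. By Proposition \ref{prop-limit}, the functions $\sigma^{-k}\cQ$ belonging to the constraints with index $(a,l)$ converge, uniformly in $H''$, to $\mathcal F_{X_{al}}(\bn^0_a,y^0_{al}\one,H,0,0)$. By Proposition \ref{prop-constraints} (i) and Brouwer degree, they have a common zero $H''\to0$. With this choice \eqref{eq-constraints} holds and $z\to z^0$. All norms are bounded, so we can choose $R$.
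\end{proof}

\begin{lemma}\label{lem-compact}
Consider a sequence of fields, with $\nu\to\infty$, which satisfy \eqref{eq-constraints} and \textup{(A1)--(A3)}, and for which $\dist(p,\mathscr S)\to0$. Then $\liminf\|B_a\|^2\ge kE_*$ for every $a$.

If moreover $\sum_a\|B_a\|^2\to mkE_*$ and $\|C''\|\to0$, then $z\to z^0$ and $\lambda_i^{13/4}=o(\sigma)$. Along a subsequence each $b_a$ has profiles $\beta'_{ia}\in\cO$, and for each $i$ these satisfy \eqref{eq-cluster}.
\end{lemma}

\begin{proof}
We pass to subsequences freely. At site $i$ the forms $\hat b_a$ converge weakly in $H^1_{\rm loc}$ to some $\beta'_{ia}\in\cV$. By (A2) we have $t_i(b_a)=O(\sigma)$. The rescaled eigenvector is bounded in $L^4$, hence in $H^1_{\rm loc}$, and its weak limit is non-zero by Lemma \ref{lem-eigen} (ii). This limit is a zero mode of $\beta'_{ia}$, so $\|\beta'_{ia}\|^2\ge E_*$. The sites are disjoint and $\|A\|\to0$, so lower semicontinuity gives the first assertion.

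Under the additional hypotheses no energy is lost. Hence $\beta'_{ia}\in\cO$, and expanding the square gives $\|b_a-\sum_i\beta'_{ia}[p_i,\lambda_i]\|\to0$. Let $z\to z^\infty\in\mathscr B$. We check that $z^\infty$ solves \eqref{eq-limit-system}. The first two equations hold by hypothesis. The eigenvalue $1-t_i(b)$ is homogeneous of degree one in $b$, so
\[
y_{aa}-y_{a0}=t'(b_a)(b_a-A^\perp)\to-\one .
\]
The last equation follows from \eqref{eq-constraints} and Proposition \ref{prop-limit}. Thus $z^\infty=z^0$.

The $i$-th component of $y_{al}-y_{a0}=t'(b_a)B_l^\perp$ tends to $-\ell_{\beta'_{ia}}(\beta'_{il})$. So $z^\infty=z^0$ implies \eqref{eq-cluster} at every site. By Proposition \ref{prop-cluster}, for each $i$ some $\beta'_{ia}$ is visible. For this $a$, Lemma \ref{lem-tail} (i) with $\gamma=\frac18$ gives $\lambda_i^{13/4}=o(|N_i(b_a)|)=o(\sigma)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-abelian}}

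Let $e_\nu$ be the infimum of $\sum_a\|B_a\|^2$ over the admissible fields. Let $e'_\nu$ be the value of $\sum_a\|B_a\|^2+\|C''\|^2$ for the fields of Lemma \ref{lem-test}. By Lemmas \ref{lem-test} and \ref{lem-compact}, both numbers tend to $mkE_*$. Choose positive rationals $\kappa\to0$ with $\kappa^2\ge e'_\nu-e_\nu$. This choice does not involve $\Lambda$. We minimize
\[
\cE=\Lambda\|A\|^2+\sum_a\|B_a\|^2+\|C''\|^2+\kappa^2\|C'\|^2
\]
over the admissible fields. Accordingly, $\kappa_h=\kappa$ for the components of $C'$, and $\kappa_h=1$ otherwise.

\smallskip
\emph{Step 1: the minimum is attained.} Fix a large $\nu$. By (A2) and \eqref{eq-tail-upper} we have $\sigma\le C\lambda_i^{11/4}$, so $(p,\lambda)$ ranges over a compact set. The harmonic parts of the fields are bounded by (A2); note that $\theta_{aa}-\theta_{a0}=\sigma\bar B_a$. Together with (A3), this bounds a minimizing sequence in $H^1$, and we pass to a weak limit. Conditions (A1), (A3) and (A4) are preserved.

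The spinors $\psi_i$ and $\tilde\psi_i$ of Lemma \ref{lem-eigen} are bounded in $L^4$, hence in $H^1(U_i)$, so they converge strongly in $L^{8/3}$ along a subsequence. Therefore $z$ converges to the parameter of the limit, and (A2) is preserved.

Each form in \eqref{eq-constraints} stays within $2\delta$ of a compact subset of $L^4$. We may assume that $\delta$ was chosen small compared with the constant in the elliptic estimate for $\D$. Then the $L^2$-normalized zero modes are bounded in $H^1$, and \eqref{eq-constraints} is preserved too. So the limit is a minimizer.

\smallskip
\emph{Step 2: some minimizer satisfies all the inequalities strictly.} Comparison with Lemma \ref{lem-test} gives $\cE\le e_\nu+\kappa^2(R^2-1)$ for a minimizer. Hence
\[
\sum_a\|B_a\|^2\to mkE_*,\qquad\Lambda\|A\|^2+\|C''\|^2+\kappa^2\|C'\|^2\le\kappa^2(R^2-1).
\]
So Lemma \ref{lem-compact} applies. Since $\Lambda\geq\sigma^{-2}$, conditions (A2) and (A3) hold strictly for large $\nu$.

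The submanifold $\mathscr S$ is transverse to the orbit of the isometry group. So there is a Killing field of size $O(\sigma^{1/5})$ whose flow $g_\tau$, $0\le\tau\le1$, satisfies $g_1^{-1}(p)\in\mathscr S$. The curvature of $L$ is harmonic and hence invariant. Pulling back the connection of $L$ therefore changes it, up to gauge, by $\ii\vartheta_\tau$, where $\vartheta_\tau\in\Harm$ is continuous in $\tau$ and $\vartheta_0=0$.

Pull back all the fields by $g_\tau$, add $\vartheta_\tau$ to $A$, and replace $p$ by $g_\tau^{-1}(p)$. This preserves $\cE$, \eqref{eq-constraints} and (A3). It also preserves (A1), because $\cK$ is $\SO(4)$-invariant. The parameter $z$ varies continuously with $\tau$. For large $\nu$ it cannot reach $\partial\mathscr B$: applying Lemma \ref{lem-compact} at the first time it did so would give $z\to z^0$. We may thus assume that the minimizer has $p\in\mathscr S$.

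It remains to improve (A1). It suffices to do this along a subsequence of any given subsequence, so we may use the profiles from Lemma \ref{lem-compact}. By Proposition \ref{prop-cluster}, at each site a fixed similarity carries all $m$ profiles into $\cK$. Change $(p_i,\lambda_i)$ accordingly, leaving the fields as they are. This moves $p_i$ by $O(\lambda_i)=o(\sigma^{1/5})$ and multiplies $\lambda_i$ by a constant. Afterwards each $b_a$ is $o(1)$-concentrated, and $\lambda_i^{7/2}=o(\sigma)$. All the inequalities are now strict.

\smallskip
\emph{Step 3: the Euler-Lagrange equations.} By Step 2, all nearby fields that satisfy \eqref{eq-constraints} are admissible. So we have a local minimizer of $\cE$ under the constraints \eqref{eq-constraints} alone. These are finitely many complex equations of the form $\cQ=0$.

Vary $C''$ by forms as in \eqref{eq-Gamma}, built from right inverses of the functionals $\ell_{\beta'_{ia}}$. The functions $\sigma^{-k}\cQ$ extend holomorphically to complex values of the real parameters of this variation. By Proposition \ref{prop-limit} they converge locally uniformly, so their derivatives converge too. The limit of the derivatives is surjective by Proposition \ref{prop-constraints} (i). Hence, for large $\nu$, the differentials of the real and imaginary parts of the constraints are linearly independent.

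The multiplier rule and \eqref{eq-dQ} now give \eqref{eq-abelian}, with $\diff^*\diff+\diff\diff^*$ in place of $\diff^*\diff$. The complex multipliers are absorbed into the $\tilde\psi_j$. The currents are coclosed, so all the fields are coclosed, and \eqref{eq-abelian} holds as stated. Zero modes of an $L^4$ potential lie in $L^q$ for every finite $q$, so elliptic bootstrapping gives smoothness. Finally $\cE\to mkE_*$. \qed

\section{From abelian solutions to DYM pairs}\label{sec-proofs}

\subsection{Weight vectors}

Let $\mathfrak t$ be the Lie algebra of a maximal torus of a compact connected group $G$. We regard a weight as a vector $w\in\mathfrak t$, so that $\tau\in\mathfrak t$ acts on the weight space by $\ii\langle w,\tau\rangle$.

\begin{lemma}\label{lem-weights}
Let $\omega$ be a smooth connection which reduces to the maximal torus. Let $w_j$ be distinct weights of $\chi$, no two of which differ by a root. Let $\psi_j$ and $\tilde\psi_j$ be a zero mode and a dual zero mode for the line bundle with weight $w_j$, and suppose that
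\[
\diff_\omega^*F_\omega=\sum_jJ(\psi_j,\tilde\psi_j)\otimes w_j .
\]
Then there is a spinor $\Psi$ such that $(\omega,\Psi)$ is a DYM pair.
\end{lemma}

\begin{proof}
Write $\tilde\psi_j=\langle\,\cdot\,,\psi_j^-\rangle$, choose unit weight vectors $v_j$, and put $\Psi=\sum_j(\psi_j-\frac12\psi_j^-)\otimes v_j$. Then $\dirac_\omega\Psi=0$. If $\tau\perp\mathfrak t$, then $\chi_*(\tau)v_j$ is orthogonal to every $v_{j'}$. So $\mathfrak J[\Psi]$ takes values in $\mathfrak t$. For $\tau\in\mathfrak t$ and a real one-form $c$,
\[
\langle c\cdot\Psi,\chi_*(\tau)\Psi\rangle=\sum_j\langle w_j,\tau\rangle\,\Re\langle\ii c\,\psi_j,\psi_j^-\rangle=\langle\diff^*_\omega F_\omega,c\otimes\tau\rangle .\qedhere
\]
\end{proof}

\subsection{The round sphere}

\begin{proof}[Proof of Theorem \ref{thm-sphere}]
Let $\beta$ be a bubble, transferred to $\Sph^4$ by Proposition \ref{prop-bubbles} (iii). Let $w\neq0$ be a weight of $\chi$, and put $\omega=\beta\otimes w/|w|^2$. By \eqref{eq-EL}, Lemma \ref{lem-weights} applies after dividing $\tilde\psi$ by $|w|^2$. The pair is coupled because $\diff^*\diff\beta\neq0$.
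\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We put $N_0=2r+3$ and use the following fact. A given weight of $\SU(N)$ occurs in all but finitely many of the irreducible representations whose highest weight is congruent to it modulo the root lattice. Indeed, it occurs as soon as the highest weight minus its dominant conjugate is a non-negative combination of simple roots, and each fundamental weight is a strictly positive combination of them.

If $(M,g)$ is conformal to the round sphere, the pair just constructed from a weight $w$ has $\|F_\omega\|_{L^2}^2=E_*/|w|^2$. It suffices to choose $I$ non-zero weights of different lengths in each of the $N$ congruence classes.

Otherwise we use Proposition \ref{prop-abelian}. Identify $\mathfrak t$ with the vectors in $\R^N$ whose entries sum to zero. The normalization of the inner product is irrelevant, since it can be absorbed into $\Psi$. Fix $0\le e<N$. With $\varepsilon_1,\dots,\varepsilon_N$ the standard basis, put
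\[
\alpha_h=\varepsilon_{2h-1}-\varepsilon_{2h}\quad(h\le r),\qquad\xi=\varepsilon_{2r+1}-\varepsilon_{2r+3},
\]
and let $\mu$ be the projection of $\varepsilon_{2r+1}+e\,\varepsilon_{2r+2}$ to $\mathfrak t$. As $e$ varies, $\mu$ runs through all congruence classes. The vectors $\mu,\alpha_1,\dots,\alpha_r$ are orthogonal, $\langle\mu,\xi\rangle=1$ and $\langle\alpha_h,\xi\rangle=0$.

Let $P$ be the $\SU(N)$-bundle induced from $L$ by the cocharacter $\xi$, and let $\omega_0$ be the induced connection. The bundle $P$ does not depend on $e$ or $\nu$, and it is trivial if $M$ has signature zero.

For each $\nu$ choose a positive integer $q$ such that all the numbers $q\rho_{jh}/\kappa_h$ are even integers and $\Lambda:=2q^2/|\mu|^2\ge\nu^2$. Take the solution given by Proposition \ref{prop-abelian}, and put
\[
\omega=\omega_0+A\otimes\frac{\mu}{|\mu|^2}+\frac1{2q}\sum_h\kappa_hu_h\otimes\alpha_h,\qquad w_j=\mu+\sum_h\frac{q\rho_{jh}}{\kappa_h}\,\alpha_h .
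\]
The line bundle with weight $w_j$ is $L$, with the additional potential $A+\sum_h\rho_{jh}u_h$. The curvature of $\omega_0$ is harmonic, so \eqref{eq-abelian} gives
\[
\diff_\omega^*F_\omega=\frac1{2q^2}\sum_jJ(\psi_j,\tilde\psi_j)\otimes w_j,\qquad
\|F_\omega\|^2_{L^2}=\|F_{\omega_0}\|_{L^2}^2+\frac{\cE}{2q^2}.
\]
The $w_j$ are distinct. Their differences lie in twice the root lattice, so they are not roots. By Lemma \ref{lem-weights}, $\omega$ belongs to a DYM pair for every representation which contains all the $w_j$. The pair is coupled, because $F_\omega-F_{\omega_0}$ is a non-zero exact form and hence is not coclosed.

As $\nu\to\infty$, the numbers $\cE/2q^2$ are positive and tend to zero. So we can choose $I$ values of $\nu$ that give different Yang-Mills energies. The finitely many weights involved occur in all but finitely many irreducible representations in the class of $\mu$. Doing this for each $e$ proves the theorem.
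\end{proof}

\end{document}
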